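\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,enumerate,hyperref}
\def\R{\mathbb R}
\def\d{\,\mathrm d}
\def\e{\varepsilon}
\def\A{\mathcal A}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\D{\mathscr D}
\def\jv{\langle v\rangle}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}

\title[Ions and Fermi--Dirac electrons]{Global smooth solutions to the Landau--Coulomb system for ions and Fermi--Dirac electrons with arbitrary mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the spatially homogeneous Landau--Coulomb system for one classical species and finitely many species of fermions has a unique global smooth solution, which converges to equilibrium. The masses, the charges, the size of the data and the degeneracy of the fermions are arbitrary. The proof rests on a continuation criterion of Prodi--Serrin type which imposes no condition on one of the species. For plasmas with several classical species we do not settle global regularity, but the criterion shows that no species can blow up alone.
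\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Landau--Coulomb system for a plasma}

Consider $N+1$ species of charged particles, labelled $i=0,\dots,N$, with masses $m_i>0$, coupling constants $c_{ij}=c_{ji}>0$ and quantum parameters $\kappa_i\ge0$. In a spatially homogeneous plasma, their velocity distributions $f_i(t,v)$, $v\in\R^3$, solve
\begin{equation}\label{eq:sys}
\partial_tf_i=\sum_{j=0}^N\frac{c_{ij}}{m_i}\,\nabla\cdot\int_{\R^3}a(v-v_*)\Big(\frac{\tilde f_{j*}\nabla f_i}{m_i}-\frac{\tilde f_i\,(\nabla f_j)_*}{m_j}\Big)\d v_*,\qquad f_i(0)=f_i^{\rm in}.
\end{equation}
A star denotes evaluation at $v_*$, and
$$
\tilde f_i:=f_i(1-\kappa_if_i),\qquad a(z):=\frac1{|z|}\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big).
$$
Species $i$ is \emph{classical} if $\kappa_i=0$ and \emph{fermionic} if $\kappa_i>0$. In the second case $\kappa_i$ is proportional to $(\hbar/m_i)^3$, and Pauli's principle reads $\kappa_if_i\le1$. Throughout the paper,
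$$\kappa_0=0.$$
The main example is $N=1$, with classical ions $f_0$ and electrons $f_1$. We refer to \cite{Chav,Dal} for the quantum Landau operator, and to \cite{Le} for its use in the study of electron--ion equilibration in dense plasmas.

\subsection{Notations}

We write $\jv=(1+|v|^2)^{1/2}$, $z=v-v_*$, $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and $\mathscr S$ for the Schwartz class. Note that $a(z)e\cdot e'=|z|^{-3}(z\times e)\cdot(z\times e')$, and that $b:=\nabla\cdot a=-2z/|z|^3$ has divergence $-8\pi\delta_0$. Thus \eqref{eq:sys} reads
\begin{equation}\label{eq:div}
\partial_tf_i=\nabla\cdot\big(\A_i\nabla f_i-\tilde f_i\,\bm b_i\big),
\end{equation}
where the coefficients $\A_i=\A_i[f]$, $\bm b_i=\bm b_i[f]$, $\bm c_i=\bm c_i[f]$ are
$$
\A_i:=\sum_j\frac{c_{ij}}{m_i^2}\,a*\tilde f_j,\qquad
\bm b_i:=\sum_j\frac{c_{ij}}{m_im_j}\,b*f_j,\qquad
\bm c_i:=-\nabla\cdot\bm b_i=8\pi\sum_j\frac{c_{ij}}{m_im_j}f_j .
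$$
The moments and the entropy of the plasma are
$$
M_k:=\sum_im_i\int f_i\jv^k\d v,\qquad \mathcal H(f):=\sum_i\int s_i(f_i)\d v,\qquad s_i(x):=\int_0^x\log\frac y{1-\kappa_iy}\d y .
$$
The function $f_i$ is extremal wherever $\tilde f_i=0$, so $\nabla f_i=0$ there. We can therefore write $\nabla f_i=m_i\tilde f_i\zeta_i$, with $\zeta_i:=0$ on $\{\tilde f_i=0\}$. The entropy dissipation is
$$
\D:=\frac12\sum_{i,j}c_{ij}\iint\tilde f_i\tilde f_{j*}\,|z|^{-3}\,|z\times(\zeta_i-\zeta_{j*})|^2\d v\d v_* .
$$
For a single function $h\ge0$, we use the Fisher information and a second order analogue:
$$
I(h):=\int_{\{h>0\}}\frac{|\nabla h|^2}h\d v,\qquad \K(h):=\int_{\{h>0\}}\jv^{-3}\,h\,|\nabla^2\log h|^2\d v .
$$

\subsection{Known results on the Cauchy problem}

For one classical species, Guillen and Silvestre \cite{GS} proved that the Fisher information decreases, and deduced that smooth solutions are global. Its dissipation was then estimated from below by Ji \cite{Ji}; see also \cite{DGGL}. Earlier conditional results include the Prodi--Serrin criteria of Alonso, Bagland, Desvillettes and Lods \cite{ABDL}: all $L^p$-norms with $1<p<\infty$ propagate as long as $\jv^3f\in L^r_t(L^q_v)$ with $\frac2r+\frac3q=2$, $1<r<\infty$.

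For one fermionic species, the bound $f\le1/\kappa$ is built into the equation. Global smooth solutions and their convergence to equilibrium were obtained by Golding, Gualdani and Zamponi \cite{GGZ}. The inhomogeneous problem is treated in \cite{GH}.

Much less is known for mixtures. For classical species and the kernel $|z|^{\gamma+3}a(z)$, Junn\'e, Winter and Yolda\c s \cite{JWY} showed that $\sum_iI(f_i)/m_i$ decreases and that solutions are global when $-\sqrt8\le\gamma<-2$. The monotonicity of this functional was found independently by Zhu \cite{Zhu}. This range misses the Coulomb value $\gamma=-3$. Moreover, by \cite[Theorem 1.2]{JWY}, the Fisher information can increase for $\gamma=-3$ in the limit of infinitely heavy ions. For that limiting scalar equation, global existence is proved in \cite[Theorem 1.3]{JWY} when the electron--ion coupling is large in terms of the datum. Well-posedness for two species of finite masses is left open there. Uniqueness of bounded solutions is established in \cite{Caja}.

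\subsection{Main results}

Admissible data and solutions are described in Definition \ref{def:sol}. Our first theorem solves the Cauchy problem for every finite mass ratio, when Pauli's principle is retained for the electrons.

\begin{theo}[\textit{\textbf{Global regularity and relaxation}}]\label{th:main}
Assume that $N\ge1$ and $\kappa:=\min(\kappa_1,\dots,\kappa_N)>0$, and let $f^{\rm in}$ be admissible.
\begin{enumerate}[(a)]
\item \textbf{(Global existence).} The system \eqref{eq:sys} has a unique solution on $[0,\infty)$. It satisfies
\begin{equation}\label{eq:poly}
I(f_0(t))\le C\,(1+\kappa^{-2})\,(1+t)^3,\qquad t\ge0,
\end{equation}
where $C$ depends on $f^{\rm in}$, $(m_i)$ and $(c_{ij})$, but not on $(\kappa_i)$.
\item \textbf{(Convergence to equilibrium).} There are $\beta>0$, $u\in\R^3$ and $\lambda_0,\dots,\lambda_N\in\R$ such that, for every $i$,
$$
\lim_{t\to\infty}\int\jv^2|f_i(t)-\M_i|\d v=0,\qquad \M_i(v):=\frac1{\kappa_i+\exp\big(\frac12\beta m_i|v-u|^2-\lambda_i\big)} .
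$$
\end{enumerate}
\end{theo}

Part (a) is deduced from the following criterion, in which any number of species may be classical.

\begin{theo}[\textit{\textbf{Prodi--Serrin criterion with one free species}}]\label{th:PS}
Let $\kappa_1,\dots,\kappa_N\ge0$, and let $f$ be a solution on $[0,T)$ with $T<\infty$. Assume that
\begin{equation}\label{eq:PS}
\jv^3f_j\in L^r\big((0,T);L^q(\R^3)\big)\quad\text{for } j=1,\dots,N,\qquad\text{where}\quad\frac2r+\frac3q=2,\quad 2\le q<3 .
\end{equation}
Then $f$ extends to a solution on a larger time interval.
\end{theo}

Nothing is assumed on $f_0$, and the label $0$ can be given to any classical species. This has the following consequence.

\begin{cor}\label{cor:two}
If a solution has a finite maximal time of existence $T$, then for every $p>2$ there are at least two indices $i$ such that $\sup_{t<T}\|f_i(t)\|_p=\infty$.
\end{cor}

The exponents in \eqref{eq:PS} come from the next inequality. It is a second order version of the $\e$-Poincar\'e inequalities of \cite{GG,ABDL}.

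\begin{prop}[\textit{\textbf{Second order $\e$-Poincar\'e inequality}}]\label{prop:eps}
Let $q,r$ be as in \eqref{eq:PS} and $\frac1{q^*}=\frac1q-\frac13$. For every $\e>0$ there is $C_{\e,q}$ such that, for all $U\in L^q$, $W\in L^{q^*}$ and $\Phi\in H^2(\R^3)$,
$$
\int\Big(U^2\Phi^2+W^2\big(\Phi^2+|\nabla\Phi|^2\big)\Big)\d v\le\e\|\Phi\|_{H^2}^2+C_{\e,q}\big(\|U\|_q+\|W\|_{q^*}\big)^r\|\Phi\|_{H^1}^2 .
$$
\end{prop}

\subsection{Scope of the results}

To our knowledge, Theorem \ref{th:main} is the first global regularity result for large data in a Landau--Coulomb system that couples classical and fermionic species. Neither single-species theory applies to it directly. The ions obey no exclusion principle, and their equation contains the quadratic source $f_0^2$. Their Fisher information is not monotone either, since colder electrons can cool them.

Our proof does not require a Lyapunov functional for the whole plasma beyond the entropy. We estimate the Fisher information of the ions alone, and absorb the action of the other species in the dissipation created by ion--ion collisions. This is why the masses only affect the constants. The ions in turn make every equation elliptic. Consequently no condition is needed to keep the fermions away from saturation, even in part (b).

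The question of \cite{JWY} in its original form, with $\kappa_0=\kappa_1=0$, is \emph{not} settled here: the bound \eqref{eq:poly} degenerates as $\kappa\to0$. For that system, our results are Theorem \ref{th:PS} and Corollary \ref{cor:two}.

\subsection{The class of solutions}

\begin{defi}\label{def:sol}
A family $g=(g_0,\dots,g_N)\in\mathscr S^{N+1}$ is \emph{admissible} if $g_i\ge0$, $\kappa_ig_i\le1$ and $g_i\not\equiv0$ for all $i$. A \emph{solution} on $[0,T)$ is a map $f\in C^1([0,T);\mathscr S^{N+1})$, admissible at each time, which satisfies \eqref{eq:sys}.
\end{defi}

Such solutions exist locally in time and are unique (Proposition \ref{prop:local}). They may vanish or be saturated on open sets at the initial time. Every computation that involves a logarithm will therefore be carried out on
\begin{equation}\label{eq:reg}
f_i^\delta:=(1-\delta)f_i+\frac{\delta\,\mu}{2+2\kappa_i},\qquad\mu:=\jv^{-20},\qquad0<\delta<\tfrac12 .
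\end{equation}
These functions belong to the class $\mathscr C$ of smooth functions $H$ such that $H\ge c\mu$ for some $c>0$ and $|\partial^\alpha H|\le C_\alpha\mu$ for all $\alpha$. If $H\in\mathscr C$, all derivatives of $\log H$ of positive order are bounded.

\subsection{Organization of the paper}

Section \ref{sec:PS} contains the proofs of Proposition \ref{prop:eps}, Theorem \ref{th:PS} and Corollary \ref{cor:two}. Theorem \ref{th:main} is proved in Section \ref{sec:glob}, and Section \ref{sec:comm} discusses the limits of the method. Appendix \ref{app:facts} establishes the entropy, ellipticity and moment bounds. Appendix \ref{app:local} deals with local well-posedness.

\section{A Prodi--Serrin criterion with one free species}\label{sec:PS}

\subsection{Dissipation of the Fisher information by self-collisions}

For $H\in\mathscr C$, set $\psi=\log H$ and $\xi=\nabla\psi$. The first variation of $I$ at $H$ is
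$$V:=-2\Delta\psi-|\xi|^2 .$$
We denote the classical single-species operator by $Q(H):=\nabla\cdot\big((a*H)\nabla H-(b*H)H\big)$.

We use the following inequality of Guillen and Silvestre \cite{GS}, whose constant was later improved in \cite{Ji2}. Let $R_k=(x\times\nabla_x)_k$, $k=1,2,3$. Then every smooth, positive and \emph{even} function $\phi$ on $\mathbb S^2$ satisfies
\begin{equation}\label{eq:G2}
\sum_{k,l}\int_{\mathbb S^2}\phi\,(R_lR_k\log\phi)^2\ge\frac{19}4\sum_k\int_{\mathbb S^2}\phi\,(R_k\log\phi)^2 .
\end{equation}
The next statement is a version of \cite[Theorem 1.2]{Ji}, where the weight is $\jv^{-5}$. We prove it with the weight $\jv^{-3}$, by the doubling of variables of \cite{GS}.

\begin{prop}\label{prop:diss}
Let $H\in\mathscr C$, and let $K_0$ be the constant given by Lemma \ref{lem:nondeg} for $H$. Then
$$\int Q(H)\,V\d v\le-\frac{K_0}8\,\K(H)+2\|H\|_1\,I(H).$$
\end{prop}

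\begin{proof}
Set $F=HH_*$ and $\Psi=\log F$. On $\R^6$ we use the orthonormal coordinates $x=(v-v_*)/\sqrt2$, $y=(v+v_*)/\sqrt2$, and we write $\rho=|x|$. In this proof, $\nabla$ and $\Delta$ without subscript act on $\R^6$. Let
$$\Omega:=z\times(\nabla_v-\nabla_{v_*})=2\,x\times\nabla_x,\qquad w:=\Omega\Psi=z\times(\xi-\xi_*).$$
Integration by parts and symmetrization give
$$\int Q(H)V\d v=-\frac12\iint F\,|z|^{-3}\,w\cdot\Omega(V+V_*).$$
We have $V+V_*=-2\Delta\Psi-|\nabla\Psi|^2$, and the components of $\Omega$ generate rotations of $\R^6$. Hence
$$\Omega(V+V_*)=-2\Delta w-2\nabla\Psi\cdot\nabla w=-2F^{-1}\nabla\cdot(F\nabla w).$$
Since $|w|\le C|z|^2$ and $|\nabla w|\le C|z|$, a further integration by parts produces no term on $\{z=0\}$. We get
$$
\int Q(H)V\d v=-\iint F\,|z|^{-3}\Big(|\nabla w|^2-\frac3\rho\,w\cdot\partial_\rho w\Big).
$$
Now $w_k=2R_k\Psi$ and $|\nabla w|^2=|\nabla_yw|^2+|\partial_\rho w|^2+\rho^{-2}\sum_l|R_lw|^2$, while
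$$\frac3\rho\,|w\cdot\partial_\rho w|\le\frac34\Big(|\partial_\rho w|^2+\frac4{\rho^2}|w|^2\Big).$$
As $F$ is even in $x$, we may apply \eqref{eq:G2} for fixed $(y,\rho)$. Since $4\le\frac{19}4$, we obtain
$$
\int Q(H)V\d v\le-\frac14\iint F\,|z|^{-3}|\nabla w|^2\le-\frac14\iint F\,\langle z\rangle^{-3}|\nabla_vw|^2 .
$$
Finally $\partial_{v_k}w=z\times\partial_k\xi+e_k\times(\xi-\xi_*)$, so that
$$|\nabla_vw|^2\ge\frac12\sum_k|z\times\partial_k\xi|^2-2|\xi-\xi_*|^2 .$$
We conclude by Lemma \ref{lem:nondeg}(b) with $e=\partial_k\xi(v)$, and by $\iint F|\xi-\xi_*|^2\le4\|H\|_1I(H)$.
\end{proof}

\begin{lem}\label{lem:H2}
For $H\in\mathscr C$, the function $\Phi:=\jv^{-3/2}\sqrt H$ satisfies
$$\|\Phi\|_{H^1}^2\le C\big(I(H)+\|H\|_1\big),\qquad\|\Phi\|_{H^2}^2\le C\big(\K(H)+I(H)+\|H\|_1\big),$$
with a universal constant $C$.
\end{lem}

\begin{proof}
Let $\omega=\jv^{-3}$ and $X=\int\omega H|\xi|^4=\int\omega|\xi|^2\xi\cdot\nabla H$. We integrate by parts and use $|\nabla\omega|\le3\omega$:
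$$
X=-\int H\big(\omega|\xi|^2\Delta\psi+2\omega\,\nabla^2\psi\,\xi\cdot\xi+|\xi|^2\xi\cdot\nabla\omega\big)\le C\sqrt X\,\sqrt{\K(H)+I(H)} .
$$
Thus $X\le C(\K(H)+I(H))$. The result follows from $\nabla\sqrt H=\frac12\sqrt H\,\xi$, from $\nabla^2\sqrt H=\sqrt H\,(\frac12\nabla^2\psi+\frac14\xi\otimes\xi)$, and from Leibniz's rule.
\end{proof}

\subsection{The $\e$-Poincar\'e inequality and the cross-collisions}

\begin{proof}[Proof of Proposition \ref{prop:eps}]
Let $\theta=\frac3q-1\in(0,\frac12]$, and define
$$\frac1{p_1}=\frac12-\frac1q=\frac16-\frac\theta3,\qquad\frac1{p_2}=\frac12-\frac1{q^*}=\frac12-\frac\theta3 .$$
The Gagliardo--Nirenberg inequalities (Agmon's inequality if $p_1=\infty$) give
$$\|\Phi\|_{p_1}+\|\Phi\|_{p_2}+\|\nabla\Phi\|_{p_2}\le C\|\Phi\|_{H^1}^{1-\theta}\|\Phi\|_{H^2}^\theta .$$
By H\"older's inequality, the integral to be estimated is at most
$$C\big(\|U\|_q+\|W\|_{q^*}\big)^2\|\Phi\|_{H^1}^{2-2\theta}\|\Phi\|_{H^2}^{2\theta}.$$
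Young's inequality ends the proof, because $\frac2{1-\theta}=r$.
\end{proof}

The functions $U$ and $W$ will be supplied by the following lemma.

\begin{lem}\label{lem:coef}
Let $g\in\mathscr S$ be nonnegative and $2\le q<3$. There are $U,W\ge0$ such that $\|U\|_q+\|W\|_{q^*}\le C_q\|\jv^3g\|_q$ and
$$
\jv^3|\nabla(a*g)|\le W+C\jv\|g\|_1,\qquad\jv^3|\nabla(b*g)|\le U+W+C\|g\|_1 .
$$
\end{lem}

\begin{proof}
Let $G=\jv^3g$, $U=|\nabla(b*G)|$ and $W=C\,|\cdot|^{-2}*G$. The bounds on their norms are the Calder\'on--Zygmund and Hardy--Littlewood--Sobolev inequalities.

Either $\jv\le2\langle v_*\rangle$ or $|z|\ge\jv/2$. Hence $\jv^3\le8\langle v_*\rangle^3+4|z|^2\jv$, and the first estimate follows from $|\nabla a(z)|\le C|z|^{-2}$. For the second one, we write
$$
\jv^3\,\nabla(b*g)-\nabla(b*G)=\int\nabla b(z)\,\big(\jv^3-\langle v_*\rangle^3\big)\,g_*\d v_* ,
$$
and use $|\nabla b(z)|\le C|z|^{-3}$ and $|\jv^3-\langle v_*\rangle^3|\le C(|z|\langle v_*\rangle^2+|z|^3)$.
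\end{proof}

\subsection{The Fisher information of the free species}

\begin{prop}\label{prop:Fisher}
Let $f$ be a solution on $[0,T)$, let $q,r$ be as in \eqref{eq:PS}, and set
$$\Lambda(t):=\sum_{j=1}^N\|\jv^3f_j(t)\|_q .$$
There are $c,C>0$, depending only on $q$, $f^{\rm in}$, $(m_i)$ and $(c_{ij})$, such that
\begin{equation}\label{eq:Fisher}
\frac{\mathrm d}{\mathrm dt}I(f_0^\delta)+c\,\K(f_0^\delta)\le C\big(1+\Lambda^r\big)\big(1+I(f_0^\delta)\big)+e_\delta(t).
\end{equation}
Here $e_\delta\ge0$, and $e_\delta\to0$ in $L^1(0,T')$ as $\delta\to0$, for every $T'<T$. Moreover $I(f_0^\delta(t))\to I(f_0(t))<\infty$, and
\begin{equation}\label{eq:Gron}
1+I(f_0(t))\le\big(1+I(f_0^{\rm in})\big)\exp\Big(C\int_0^t\big(1+\Lambda(\tau)^r\big)\d\tau\Big),\qquad t<T .
\end{equation}
\end{prop}

\begin{proof}
Write $H=f_0^\delta$, and define $\psi,\xi,V,\Phi$ as above. The other species act on $f_0$ through
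$$\mathcal B:=\sum_{j\ge1}\frac{c_{0j}}{m_0^2}\,a*\tilde f_j\ge0,\qquad B:=\sum_{j\ge1}\frac{c_{0j}}{m_0m_j}\,b*f_j .$$
We substitute $f_0=H+\delta(f_0-\mu/2)$ in the right-hand side of \eqref{eq:div} and get
$$
\partial_tH=\frac{c_{00}}{m_0^2}\,Q(H)+\nabla\cdot(HY)+\delta S_\delta,\qquad Y:=\mathcal B\xi-B .
$$
Each term of $S_\delta$ is a derivative of $f_0$ or $\mu$, of order at most two, multiplied by a function that is bounded with all its derivatives. Hence $|S_\delta|+|\nabla S_\delta|\le C_{T'}\mu$ on $[0,T']$, uniformly in $\delta$. We estimate the three contributions to $\frac{\mathrm d}{\mathrm dt}I(H)=\int V\partial_tH$.

\smallskip
\noindent\textit{1) Self-collisions.} By Lemma \ref{lem:ent} and convexity, $H$ satisfies the assumptions of Lemma \ref{lem:nondeg} uniformly in $t$ and $\delta$. Proposition \ref{prop:diss} bounds this contribution by $-3c\,\K(H)+CI(H)$ for some $c>0$.

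\smallskip
\noindent\textit{2) Cross-collisions.} Since $H\nabla V=-2\nabla\cdot(H\nabla^2\psi)$, we have
$$\int V\,\nabla\cdot(HY)=-2\int H\,\nabla^2\psi:\nabla Y .$$
The term in which $\xi$ is differentiated equals $-2\int H\,\mathrm{Tr}(\nabla^2\psi\,\mathcal B\,\nabla^2\psi)$, and is nonpositive. By Young's inequality,
$$
\int V\,\nabla\cdot(HY)\le c\,\K(H)+C\int\jv^3H\big(|\nabla\mathcal B|^2|\xi|^2+|\nabla B|^2\big).
$$
Apply Lemma \ref{lem:coef} to $f_j$ and to $\tilde f_j\le f_j$, for $j\ge1$, and note that $\Phi|\xi|\le2|\nabla\Phi|+3\Phi$. This gives $U,W$ with $\|U\|_q+\|W\|_{q^*}\le C\Lambda$ such that the last integral is at most
$$
C\int\Big(U^2\Phi^2+W^2\big(\Phi^2+|\nabla\Phi|^2\big)\Big)+C\big(1+I(H)\big).
$$
We now use Proposition \ref{prop:eps} with $\e$ small, and Lemma \ref{lem:H2}. The whole contribution is then at most $2c\,\K(H)+C(1+\Lambda^r)(1+I(H))$.

\smallskip
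\noindent\textit{3) The remainder.} Let $\iota:=|\nabla f_0|^2/f_0$ on $\{f_0>0\}$ and $\iota:=0$ elsewhere. As $f_0\ge0$, Taylor's formula gives $\iota(v)\le C\|f_0\|_{C^2(B_1(v))}$. Thus $\iota\le C_{T'}\mu$. By convexity of $(x,p)\mapsto|p|^2/x$,
\begin{equation}\label{eq:dom}
H|\xi|^2\le\iota+C\delta\mu .
\end{equation}
Since $\delta\mu\le2H$, we find
$$
\delta\int VS_\delta=\delta\int\big(2\xi\cdot\nabla S_\delta-|\xi|^2S_\delta\big)\le C_{T'}\Big(\delta+\int\frac{\delta\mu}H\,\iota\Big).
$$
The ratio $\delta\mu/H$ tends to $0$ on $\{f_0>0\}$. By dominated convergence, the right-hand side tends to $0$ in $L^1(0,T')$. This proves \eqref{eq:Fisher}, with $e_\delta$ the positive part of the left-hand side.

Dominated convergence and \eqref{eq:dom} also give $I(f_0^\delta(t))\to I(f_0(t))$. Then \eqref{eq:Gron} follows from Gr\"onwall's lemma.
\end{proof}

\subsection{Propagation of $L^p$-norms and of smoothness}

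\begin{prop}\label{prop:smooth}
Let $f$ be a solution on $[0,T)$ with $T<\infty$. Assume that $G:=\jv^3\sum_{j=0}^Nf_j$ belongs to $L^r((0,T);L^q)$, with $q,r$ as in \eqref{eq:PS}. Then $\{f(t):t<T\}$ is bounded in $\mathscr S^{N+1}$.
\end{prop}

\begin{proof}
All constants below are uniform on $[0,T)$. Lemma \ref{lem:nondeg}(b), applied to $f_0$, gives
\begin{equation}\label{eq:ell}
\A_i\ge c\,\jv^{-3}\,\mathrm{Id},\qquad i=0,\dots,N .
\end{equation}

\noindent\textit{1) Lebesgue norms.} This step is the argument of \cite[Section 2]{ABDL}. Let $p\ge2$ be an even integer. By \eqref{eq:div},
$$
\frac{\mathrm d}{\mathrm dt}\int f_i^p+\frac{4(p-1)}p\int\A_i\nabla f_i^{p/2}\cdot\nabla f_i^{p/2}=(p-1)\int\bm c_i\Big(f_i^p-\frac{p\,\kappa_i}{p+1}f_i^{p+1}\Big).
$$
Set $\phi=\jv^{-3/2}f_i^{p/2}$. The right-hand side is at most
$$
C\int G\phi^2\le C\|G\|_q\|\phi\|_2^{2-3/q}\|\nabla\phi\|_2^{3/q}\le\e\|\nabla\phi\|_2^2+C_\e\|G\|_q^r\|\phi\|_2^2 .
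$$
By \eqref{eq:ell}, the dissipation is at least $c\|\nabla\phi\|_2^2-C\|\phi\|_2^2$. Gr\"onwall's lemma bounds $\|f_i\|_p$. Interpolating with the moment bounds of Lemma \ref{lem:mom}, we get
\begin{equation}\label{eq:Lpk}
\sup_{t<T}\|\jv^kf_i(t)\|_p<\infty\qquad\text{for all }k\ge0,\ 1\le p<\infty .
\end{equation}

\noindent\textit{2) Derivatives.} Fix $m\ge1$. Set $n=m+1$ and
$$\mathcal E^2:=1+\sum_i\|\jv^{-3/2}\nabla^nf_i\|_2^2,\qquad\frac1{p_l}:=\frac l{2n}+\frac1{6n}\quad(0\le l\le m).$$
On a unit cube $\Gamma$, the Gagliardo--Nirenberg inequality with $s=6(n-l)$ reads
$$
\|\nabla^lf_i\|_{L^{p_l}(\Gamma)}\le C\|\nabla^nf_i\|_{L^2(\Gamma)}^{l/n}\|f_i\|_{L^s(\Gamma)}^{1-l/n}+C\|f_i\|_{L^s(\Gamma)} .
$$
If $\Gamma$ is centred at $v_\Gamma$, then $\|\nabla^nf_i\|_{L^2(\Gamma)}\le C\langle v_\Gamma\rangle^{3/2}\mathcal E$. By \eqref{eq:Lpk}, $\|f_i\|_{L^s(\Gamma)}$ decays faster than any power of $\langle v_\Gamma\rangle$. Summing over a tiling of $\R^3$ yields
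\begin{equation}\label{eq:GN}
\|\jv^k\nabla^lf_i\|_{p_l}\le C_k\,\mathcal E^{l/n}\qquad\text{for all }k\ge0 .
\end{equation}
For $|\alpha|=m$, write $\partial^\alpha(\A_i\nabla f_i-\tilde f_i\bm b_i)=\A_i\nabla\partial^\alpha f_i+\mathcal R_{i,\alpha}$. The remainder is a linear combination of terms
$$
(\nabla a*\partial^{\alpha'}\tilde f_j)\,\partial^{\alpha''}f_i,\qquad(b*\partial^{\alpha'}f_j)\,\partial^{\alpha''}\tilde f_i,\qquad|\alpha'|+|\alpha''|=m .
$$
After expanding $\tilde f$, each term contains at most three derivatives of components of $f$, whose orders $l$ add up to $m$. Their exponents therefore satisfy $\sum1/p_l\le\frac m{2n}+\frac3{6n}=\frac12$.

Both kernels are bounded by $C|z|^{-2}$, and $\||\cdot|^{-2}*g\|_p\le C(\|g\|_p+\|g\|_1)$ for $p\ge2$. At least one factor lies outside the convolution, and it can carry any weight. By \eqref{eq:GN} and H\"older's inequality, each term is thus $O(\mathcal E^{m/n})$ in some $L^p$ with $p\ge2$, for every polynomial weight. In particular $\|\jv^{3/2}\mathcal R_{i,\alpha}\|_2\le C\mathcal E^{m/n}$. With \eqref{eq:ell}, this gives
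$$
\frac{\mathrm d}{\mathrm dt}\sum_i\|\nabla^mf_i\|_2^2+c\,(\mathcal E^2-1)\le C\,\mathcal E^{1+m/n}.
$$
As $m<n$, the time derivative is bounded above by a constant. All Sobolev norms are therefore bounded on $[0,T)$. Then $\mathcal E$ is bounded for every $m$, and \eqref{eq:GN} ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:PS}]
By \eqref{eq:Gron}, $I(f_0)$ is bounded on $[0,T)$. So is $\|f_0\|_3$, by Sobolev's inequality. Since $q<3$ and all moments are bounded, $\|\jv^3f_0\|_q$ is bounded as well. Proposition \ref{prop:smooth} applies. We extend $f$ by applying Proposition \ref{prop:local} at a time close to $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Suppose that at most one species is unbounded in $L^p$. Fermionic species are bounded in $L^1\cap L^\infty$. After relabelling the classical ones, we may thus assume that $f_1,\dots,f_N$ are bounded in $L^p$. By Lemma \ref{lem:mom} and interpolation, \eqref{eq:PS} holds with $(q,r)=(2,4)$. This contradicts the maximality of $T$.
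\end{proof}

\section{Global solutions and convergence to equilibrium}\label{sec:glob}

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
Let $f$ be the maximal solution, and take $(q,r)=(2,4)$. For $j\ge1$, Pauli's principle gives $\|\jv^3f_j\|_2^2\le C\kappa^{-1}M_6$. By Lemma \ref{lem:mom},
$$\Lambda(t)^4\le C\kappa^{-2}(1+t)^{8/3}.$$
Theorem \ref{th:PS} shows that $f$ is global.

To prove \eqref{eq:poly}, fix $T>0$ and set $H=f_0^\delta$, $y=I(H)$. As in \cite{Ji}, the Cauchy--Schwarz inequality gives, on $[0,T]$,
$$y^2=\Big(\int H\Delta\log H\Big)^2\le3\,\K(H)\int\jv^3H\le C(1+T)^{1/3}\K(H).$$
Hence \eqref{eq:Fisher} implies $y'\le-\alpha_1y^2+\alpha_2(1+y)+e_\delta$, with
$$\alpha_1=c\,(1+T)^{-1/3},\qquad\alpha_2=C(1+\kappa^{-2})(1+T)^{8/3}.$$
In particular $y'\le e_\delta$ whenever $y\ge\max(1,2\alpha_2/\alpha_1)$. Therefore
$$y(T)\le\max\big(y(0),1,2\alpha_2/\alpha_1\big)+\int_0^Te_\delta\d t,$$
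and we let $\delta\to0$.
\end{proof}

\subsection{An estimate of the entropy dissipation}

The next lemma is a multi-species variant of the estimates of Desvillettes \cite{Des} and of Carrapatoso, Desvillettes and He \cite{CDH}. Its constant relies only on the non-degeneracy of $f_0$.

\begin{lem}\label{lem:D}
Let $f$ be a solution. At each time there is a map $\ell(v)=\beta v-p$, with $\beta\in\R$ and $p\in\R^3$, such that the fields $E_i:=\nabla f_i+m_i\tilde f_i\,\ell$ satisfy
$$
\sum_i\int\jv\big(|E_i|+|v\times E_i|\big)\d v\le C\sqrt{\D\,M_5}.
$$
The constant $C$ does not depend on time.
\end{lem}

\begin{proof}
Let $\nu$ be the probability measure on $B_R$ associated with $f_0$ in Lemma \ref{lem:nondeg}, with mean $\bar v$ and covariance matrix $\Sigma$. Keeping only the collisions with species $0$, we have
\begin{equation}\label{eq:Dnu}
\int\jv^{-3}\tilde f_i\int|z\times(\zeta_i-\zeta_{0*})|^2\d\nu(v_*)\d v\le C\D,\qquad i=0,\dots,N .
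\end{equation}
Consider the seminorm $\mathsf N(\eta)^2:=\iint|z\times(\eta-\eta_*)|^2\d\nu\d\nu$, which is bounded by $C\|\eta\|^2_{L^2(\nu)}$. We have $\zeta_0\in L^2(\nu)$ because $I(f_0)<\infty$, and \eqref{eq:Dnu} gives $\mathsf N(\zeta_0)^2\le C\D$. For $k=1,2,3$,
$$
\int(v_*-\bar v)_k\;z\times(\zeta_0-\zeta_{0*})\d\nu(v_*)=-(\Sigma e_k)\times\zeta_0(v)+(\text{an affine function of }v).
$$
The left-hand side is $O(\sqrt\D)$ in $L^2(\nu)$. Since $\Sigma\ge K_0\mathrm{Id}$ and $\zeta_0=-\frac12\sum_ke_k\times(e_k\times\zeta_0)$, there are a matrix $P$ and a vector $p$ with
$$\|\zeta_0-Pv-p\|_{L^2(\nu)}^2\le C\D .$$
Write $P=P^\circ-\beta\,\mathrm{Id}$ with $P^\circ$ traceless. Then $\mathsf N(P^\circ v)^2=\mathsf N(Pv+p)^2\le C\D$. By Lemma \ref{lem:nondeg}(c), $|P^\circ|^2\le C\D$. Thus $\ell(v):=\beta v-p$ satisfies
$$\|\zeta_0+\ell\|_{L^2(\nu)}^2\le C\D .$$
Because $z\times(\ell-\ell_*)=0$, we have for $v_*\in B_R$
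$$|z\times(\zeta_i+\ell)|^2\le2|z\times(\zeta_i-\zeta_{0*})|^2+C\jv^2|\zeta_{0*}+\ell_*|^2 .$$
We integrate against $\jv^{-3}\tilde f_i\d\nu(v_*)\d v$. By Lemma \ref{lem:nondeg}(a) and \eqref{eq:Dnu},
$$
\int\jv^{-3}\tilde f_i\big(|\zeta_i+\ell|^2+|v\times(\zeta_i+\ell)|^2\big)\d v\le C\D .
$$
Since $E_i=m_i\tilde f_i(\zeta_i+\ell)$, the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{Convergence to equilibrium}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
As $\D\in L^1(0,\infty)$, there are times $t_n\to\infty$ with $t_n\D(t_n)\to0$. We use the index $n$ for quantities evaluated at $t_n$, and we extract subsequences freely. Since $M_5\le C(1+t)$, Lemma \ref{lem:D} gives
\begin{equation}\label{eq:En}
\int\jv\big(|E_i^n|+|v\times E_i^n|\big)\d v\longrightarrow0,\qquad i=0,\dots,N .
\end{equation}

\noindent\textit{1) Identification of a limit.} Let $\varrho_0$ and $u_n$ be the mass and the mean of $f_0^n$. The vectors $u_n$ are bounded. By energy conservation and Lemma \ref{lem:nondeg}(a), $\Theta_n:=\int f_0^n|v-u_n|^2$ stays between two positive constants. By \eqref{eq:En},
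$$
\int E_0^n=m_0\varrho_0\,\ell_n(u_n)\to0,\qquad\int(v-u_n)\cdot E_0^n=m_0\beta_n\Theta_n-3\varrho_0\to0 .
$$
Hence the coefficients of $\ell_n$ converge, and the limit is $\beta(v-u)$ with $\beta>0$.

It follows that $\nabla f_i^n$ is bounded in $L^1$, and that $f_i^n$ is bounded in $L^{3/2}$. In view of the energy bound, $f_i^n$ converges in $L^1$ and almost everywhere to a function $\M_i$ of the same mass, which solves
$$\nabla\M_i=-\beta m_i\,(v-u)\,\M_i(1-\kappa_i\M_i).$$
If $\kappa_i=0$, this says that $\M_i\,e^{\beta m_i|v-u|^2/2}$ is constant. If $\kappa_i>0$, then $\M_i$ is bounded, hence locally Lipschitz, hence $C^1$, and we solve the equation along the rays from $u$. The constant solutions $0$ and $1/\kappa_i$ are excluded, as the mass is positive and finite. In both cases $\M_i$ has the form stated in the theorem.

\smallskip
\noindent\textit{2) No energy escapes to infinity.} Let $0\le\chi\le1$ be smooth, with $\chi=0$ on $B_1$ and $\chi=1$ outside $B_2$. We test $E_i^n$ against $v\,\chi(v/L)$. For $L$ and $n$ large, $\ell_n\cdot v\ge\frac\beta2|v|^2$ on $\{|v|\ge L\}$. Therefore
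\begin{equation}\label{eq:tail}
\limsup_n\int_{|v|>2L}|v|^2\tilde f_i^n\le C\sup_n\int_{|v|>L}f_i^n\le CL^{-2}.
\end{equation}
Since $f_i=\tilde f_i+\kappa_if_i^2$, we must also control $\int|v|^2(f_i^n)^2$ at infinity when $\kappa_i>0$. For $\rho>0$, let $g_\rho(\sigma):=f_i^n(\rho\sigma)$ on $\mathbb S^2$. Then
$$\kappa_i\|g_\rho\|_{L^2(\mathbb S^2)}^2\le\|g_\rho\|_{L^1(\mathbb S^2)}\le\rho^{-2}\|\nabla f_i^n\|_1\le C\rho^{-2}.$$
Together with the embedding $W^{1,1}(\mathbb S^2)\subset L^2(\mathbb S^2)$, this gives
$$\|g_\rho\|_{L^2(\mathbb S^2)}^2\le C\rho^{-1}\|g_\rho\|_{W^{1,1}(\mathbb S^2)}.$$
We multiply by $\rho^4$ and integrate over $\rho>2L$:
$$
\int_{|v|>2L}|v|^2(f_i^n)^2\le C\int_{|v|>2L}|v|\,\big(|v\times\nabla f_i^n|+f_i^n\big).
$$
Now $|v\times\nabla f_i^n|\le|v\times E_i^n|+C|v|\tilde f_i^n$. By \eqref{eq:En}, \eqref{eq:tail} and the energy bound, the upper limit of the right-hand side is at most $C/L$. Hence $\int\jv^2|f_i^n-\M_i|\to0$ for all $i$. In particular, $\M=(\M_i)$ has the same total momentum and energy as $f$.

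\smallskip
\noindent\textit{3) Convergence of the whole trajectory.} We have $|s_i(x)|\le C(x^{4/5}+x^{5/4})$. The bounds on the energy and on $\|f_i^n\|_{3/2}$ allow us to apply Vitali's theorem, so $\mathcal H(f^n)\to\mathcal H(\M)$. Since the entropy is nonincreasing, $\mathcal H(f(t))\to\mathcal H(\M)$ as $t\to\infty$.

Next, $s_i'(\M_i)=\lambda_i-\frac12\beta m_i|v-u|^2$. The conservation laws and $s_i''(x)\ge1/x$ give
\begin{align*}
\mathcal H(f)-\mathcal H(\M)&=\sum_i\int\big(s_i(f_i)-s_i(\M_i)-s_i'(\M_i)(f_i-\M_i)\big)\\
&\ge\sum_i\int f_i\log\frac{f_i}{\M_i}.
\end{align*}
By Pinsker's inequality, $f_i(t)\to\M_i$ in $L^1$. Finally $f(t)$ and $\M$ have the same moment $M_2$, so that
$$\sum_im_i\int\jv^2|f_i(t)-\M_i|=2\sum_im_i\int\jv^2(\M_i-f_i(t))_+ .$$
The right-hand side tends to $0$ by dominated convergence.
\end{proof}

\section{Further comments}\label{sec:comm}

\subsection{About plasmas with several classical species}

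The proof of Theorem \ref{th:main}(b) never uses $\kappa>0$. It shows that every global solution of \eqref{eq:sys} converges to equilibrium, including in the fully classical case.

Global existence is different. Proposition \ref{prop:diss} relies on the evenness of $HH_*$ in the relative velocity. This fails for a product $f_if_{j*}$ of distinct species. Without evenness, the best constant in \eqref{eq:G2} is $2$, while the argument needs a constant larger than $\frac94$. This is the obstruction identified in \cite{JWY}. We avoid it by treating cross-collisions as a perturbation, and this requires some control on all species but one.

\subsection{About the range of exponents}

The relation $\frac2r+\frac3q=2$ in Theorem \ref{th:PS} is the same as for one species in \cite{ABDL}, but our range of $q$ is smaller. The condition $q\ge2$ is needed for $U^2$ to be locally integrable in Proposition \ref{prop:eps}. The condition $q<3$ is needed for the Hardy--Littlewood--Sobolev inequality in Lemma \ref{lem:coef}. We do not know whether the theorem holds for all $q>\frac32$.

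\appendix

\section{Basic properties of the solutions}\label{app:facts}

The arguments of this appendix adapt to \eqref{eq:sys} classical ones for a single species; see \cite{Vil,DV,Des}. We use the weak formulation
\begin{equation}\label{eq:weak}
\frac{\mathrm d}{\mathrm dt}\sum_i\int f_i\varphi_i=-\frac12\sum_{i,j}c_{ij}\iint a(z)J_{ij}\cdot\Big(\frac{\nabla\varphi_i}{m_i}-\frac{(\nabla\varphi_j)_*}{m_j}\Big),
\end{equation}
where
$$J_{ij}:=\frac{\tilde f_{j*}\nabla f_i}{m_i}-\frac{\tilde f_i(\nabla f_j)_*}{m_j}=\tilde f_i\tilde f_{j*}(\zeta_i-\zeta_{j*}).$$

\begin{lem}\label{lem:ent}
A solution on $[0,T)$ conserves each $\int f_i$, the momentum $\sum_im_i\int vf_i$, and $M_2$. For $t_1<t_2<T$,
$$\mathcal H(f(t_2))+\int_{t_1}^{t_2}\D\d t\le\mathcal H(f(t_1)).$$
Moreover $\int_0^T\D\d t$ and $\sup_{t<T}\int f_i\log^+f_i$ are bounded in terms of $f^{\rm in}$ and $(m_i)$ only.
\end{lem}

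\begin{proof}
The conservation laws follow from \eqref{eq:weak} and $a(z)z=0$.

On compact time intervals, the functions \eqref{eq:reg} solve \eqref{eq:sys} up to an error bounded by $C\delta\mu$. They satisfy $1-\kappa_if_i^\delta\ge\delta/2$, so that $|s_i'(f_i^\delta)|\le C(|\log\delta|+\log\jv)$. We test their equations against $s_i'(f_i^\delta)$. This gives the entropy identity for $f^\delta$, with an error $O(\delta|\log\delta|)$. We let $\delta\to0$ and apply Fatou's lemma to the dissipation.

The last claim follows from $x\log x-x\le s_i(x)\le x\log x$ and $\int g\log^-g\le C+\int g|v|^2$.
\end{proof}

\begin{lem}\label{lem:nondeg}
Let $h\ge0$ satisfy $\int h\ge\varrho>0$ and $\int h\,(\jv^2+\log^+h)\le E$. Let $R=\sqrt{2E/\varrho}$, and let $\nu$ be the probability measure proportional to $h\mathbf 1_{B_R}$. There is $K_0=K_0(\varrho,E)>0$ such that, for all $v,e\in\R^3$:
\begin{enumerate}[(a)]
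\item the covariance matrix $\Sigma$ of $\nu$ satisfies $\Sigma\ge K_0\mathrm{Id}$, and
$$\int|z\times e|^2\d\nu(v_*)\ge K_0\big(|e|^2+|v\times e|^2\big);$$
\item $\displaystyle(a*h)(v)\,e\cdot e\ge\int\langle z\rangle^{-3}|z\times e|^2h_*\d v_*\ge K_0\jv^{-3}|e|^2$;
\item $\displaystyle\iint|z\times Pz|^2\d\nu(v)\d\nu(v_*)\ge K_0|P|^2$ for every traceless matrix $P$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\int_{B_R}h\ge\varrho/2$. The densities of the measures $\nu$ are therefore uniformly integrable on $B_R$. By the Dunford--Pettis theorem, they lie in a weakly compact set of probability densities which depends only on $\varrho$ and $E$.

For $|e|=1$, the quantity $\Sigma e\cdot e=\frac12\iint(z\cdot e)^2\d\nu\d\nu$ is continuous in $(\nu,e)$. For $P$ traceless with $|P|=1$, the integral in (c) is continuous in $(\nu,P)$. Both are positive, because both integrands are nonzero polynomials: indeed, $z\times Pz\equiv0$ only if $P$ is scalar. Compactness gives (c) and the bound on $\Sigma$.

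If $\bar v\in B_R$ is the mean of $\nu$, then
$$\int|z\times e|^2\d\nu(v_*)=|(v-\bar v)\times e|^2+\int|(v_*-\bar v)\times e|^2\d\nu(v_*)\ge|(v-\bar v)\times e|^2+2K_0|e|^2 .$$
This proves (a), after decreasing $K_0$. Part (b) follows, since $\langle z\rangle\le C\jv$ for $v_*\in B_R$.
\end{proof}

\begin{lem}\label{lem:mom}
For a solution on $[0,T)$, each $M_k$ is bounded on bounded subsets of $[0,T)$. Moreover,
$$M_3\le C(1+t)^{1/3},\qquad M_5\le C(1+t),\qquad M_6\le C(1+t)^{4/3},$$
where $C$ depends only on $f^{\rm in}$, $(m_i)$ and $(c_{ij})$.
\end{lem}

\begin{proof}
Let $k\ge4$ and $\varphi=\jv^k$. We take $\varphi_i=m_i\varphi$ in \eqref{eq:weak} and get
$$M_k'=-\frac12\sum_{i,j}c_{ij}\iint J_{ij}\cdot Z,\qquad Z:=a(z)(\nabla\varphi-\nabla\varphi_*).$$
Note that $|\nabla\varphi-\nabla\varphi_*|\le C|z|(\jv^{k-2}+\langle v_*\rangle^{k-2})$. We split $Z=(1-\chi(z))Z+\chi(z)Z$, where $0\le\chi\le1$ is smooth, $\chi=0$ on $B_1$ and $\chi=1$ outside $B_2$.

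For $|z|\le2$, the weights $\jv$ and $\langle v_*\rangle$ are comparable. By the Cauchy--Schwarz inequality, the first part contributes at most $C\sqrt\D\,M_{k-2}$.

In the second part we move the derivatives in $J_{ij}$ onto $\chi Z$. The divergences of $\chi Z$ in $v$ and in $v_*$ are bounded by
$$C\,\mathbf 1_{|z|\ge1}\,|z|^{-1}\big(\jv^{k-2}+\langle v_*\rangle^{k-2}\big).$$
For $|z|\ge1$ we have $\jv\le2|z|\langle v_*\rangle$, and symmetrically. This part thus contributes at most $CM_{k-3}M_1$.

As $M_{k-2}^2\le M_kM_{k-4}\le M_kM_{k-3}$, we obtain
$$M_k'\le C_k\big(\D\,M_k+M_{k-3}\big).$$
Since $\D$ is integrable, Gr\"onwall's lemma gives the first claim and the bound on $M_5$. Then $M_3\le M_2^{2/3}M_5^{1/3}$, and the case $k=6$ gives the bound on $M_6$.
\end{proof}

\section{Local well-posedness}\label{app:local}

\begin{prop}\label{prop:local}
Let $f^{\rm in}$ be admissible. Then \eqref{eq:sys} has a solution on some interval $[0,\tau)$. For given parameters, $\tau>0$ depends only on an upper bound for
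$$\|f^{\rm in}\|_X:=\sum_i\big(\|f_i^{\rm in}\|_{H^3}+\|f_i^{\rm in}\|_1\big).$$
Two solutions with the same initial datum coincide.
\end{prop}

\begin{proof}
Let $g\in C([0,\tau];\mathscr S^{N+1})$ satisfy $g_i\ge0$ and $\kappa_ig_i\le1$. Consider the linear equations
\begin{equation}\label{eq:lin}
\partial_tf_i=\nabla\cdot(\A_i[g]\nabla f_i)-Y_i\cdot\nabla f_i+S_i\,(1-\kappa_if_i),\qquad f_i(0)=f_i^{\rm in},
\end{equation}
where $Y_i=(1-2\kappa_ig_i)\bm b_i[g]$ and $S_i=\bm c_i[g]\,g_i\ge0$. For $g=f$, this is \eqref{eq:div}.

\smallskip
\noindent\textit{1) Estimates.} Suppose that $\|g\|_X\le R$. The maps $g\mapsto\nabla^2(a*g)$ and $g\mapsto\nabla(b*g)$ are bounded Fourier multipliers. With Moser's product inequality, we get for $m\ge3$
\begin{gather*}
\|\A_i\|_{W^{2,\infty}}+\|Y_i\|_{W^{1,\infty}}+\|S_i\|_\infty\le C_R,\\
\|\nabla^2\A_i\|_{H^m}+\|Y_i\|_{H^m}+\|S_i\|_{H^m}\le C_{R,m}(1+\|g\|_{H^m}).
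\end{gather*}
Apply $\partial^\alpha$ to \eqref{eq:lin}, for $|\alpha|\le m$, and test against $\partial^\alpha f_i$. The term in which $\partial^\alpha$ does not hit $\A_i$ is nonpositive. When exactly one derivative $\partial_l$ hits $\A_i$, we set $w=\partial^{\alpha-e_l}f_i$ and use the symmetry of $\A_i$:
$$-\int\partial_l\A_i\nabla w\cdot\nabla\partial_lw=\frac12\int\partial_l^2\A_i\nabla w\cdot\nabla w .$$
The other diffusion terms are products of derivatives of $\nabla^2\A_i$ and of $f_i$, of total order $|\alpha|$. They are handled, like the transport and source terms, by Moser's product and commutator inequalities. Without using any ellipticity, we obtain
\begin{equation}\label{eq:Hm}
\frac{\mathrm d}{\mathrm dt}\|f\|_{H^m}^2\le C_{R,m}\Big(\|f\|_{H^m}^2+\big(1+\|f\|_{H^3}^2\big)\big(1+\|g\|_{H^m}^2\big)\Big).
\end{equation}
The function $\jv^kf_i$ solves a linear equation with the same principal part, whose coefficients are bounded with all their derivatives. The same computation bounds its Sobolev norms.

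These bounds are uniform when a small multiple of $\Delta f_i$ is added to \eqref{eq:lin}. The vanishing viscosity method \cite{OR} therefore gives a unique solution $f_i\in C^1([0,\tau];\mathscr S)$. The maximum principle, applied to $f_i$ and to $1-\kappa_if_i$, shows that both are nonnegative. Integrating \eqref{eq:lin} against $\jv^k$, for $k\ge0$, then yields
\begin{equation}\label{eq:L1}
\frac{\mathrm d}{\mathrm dt}\|\jv^kf\|_1\le C_{R,k}\big(\|\jv^kf\|_1+\|\jv^kg\|_1\big).
\end{equation}

\noindent\textit{2) Iteration.} Let $f^{(0)}=f^{\rm in}$, and let $f^{(n+1)}$ solve \eqref{eq:lin} with $g=f^{(n)}$. Take $R$ to be a large multiple of $1+\|f^{\rm in}\|_X$. By \eqref{eq:Hm} with $m=3$ and \eqref{eq:L1} with $k=0$, there is $\tau=\tau(R)$ such that $\|f^{(n)}\|_X\le R$ on $[0,\tau]$ for all $n$.

For general $m$ and $k$, the inequalities \eqref{eq:Hm} and \eqref{eq:L1} then take the form $y_{n+1}'\le C(1+y_{n+1}+y_n)$. They give bounds on $[0,\tau]$ that are uniform in $n$. By interpolation, $(f^{(n)})$ is bounded in $C([0,\tau];\mathscr S^{N+1})$.

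Set $d_n:=\|\jv^2(f^{(n+1)}-f^{(n)})\|_2^2$. We subtract two consecutive equations and use
$$\|a*w\|_\infty+\big\||\cdot|^{-2}*|w|\big\|_6\le C\|\jv^2w\|_2 .$$
The weighted $L^2$ estimate gives $d_n'\le C(d_n+d_{n-1})$, with $d_n(0)=0$. Hence $d_n\le C^{n+1}/n!$. By interpolation, $f^{(n)}$ converges in $C([0,\tau];\mathscr S^{N+1})$ to a solution of \eqref{eq:sys}. Its masses are conserved, so it is admissible at all times. The same estimate, applied to the difference of two solutions, proves uniqueness.
\end{proof}

\end{document}
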